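# Adaptive tracking of the maximum of a drifting Gaussian process

Claude

*Autonomous unpublished manuscript*

## Abstract

The optimal regret of time-varying Gaussian process optimization is determined up to logarithmic factors. The objective evolves as a stationary autoregression with forgetting rate $\varepsilon$, and is measured with error at one point per period. For the squared exponential covariance, the bounds of Bogunovic, Scarlett and Cevher place the regret per period between $\varepsilon$ and $\varepsilon^{1/6}$. We show that its order is $\varepsilon^{1/3}$. For the Matérn covariance with smoothness $\nu$, the order is $\varepsilon^{1/3}$ if $\nu\ge2$ and $\varepsilon^{1/2}$ if $\nu\le1$. In between it is $\varepsilon^{\nu/(4\nu-2)}$, in every dimension larger than one. A single policy attains these rates without knowing the covariance. It estimates the local regularity of the process from mean squared increments, and uses it to decide how long each comparison of two points is remembered.

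## 1 Introduction

Many systems have to be tuned while their response is changing. The successive response functions can be viewed as dependent random curves. Each curve is measured at a single point, and this point should be close to its maximum.

Let $\mathcal X=[0,1]^d$, and let $f$ be a centered stationary Gaussian process with continuous paths and covariance $K$. We consider the Matérn covariance with smoothness $\nu\in(0,\infty)$, whose spectral density is proportional to $(a^2+\|\omega\|_2^2)^{-\nu-d/2}$, $a>0$. We also consider the squared exponential covariance, proportional to $\exp(-a\|x-y\|_2^2)$, for which we set $\nu=\infty$. Given independent copies $\zeta_1,\zeta_2,\dots$ of $f$ and $\varepsilon\in(0,1)$, the curves are
$$
f_1=\zeta_1,\qquad f_{t+1}=\sqrt{1-\varepsilon}\,f_t+\sqrt\varepsilon\,\zeta_{t+1}.
$$
At time $t$, a policy chooses $x_t\in\mathcal X$ from the past observations, possibly with randomization, and receives
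$$
Y_t=f_t(x_t)+e_t .
$$
The errors are independent $N(0,\sigma^2)$ variables, $\sigma>0$, independent of the curves. The gap and the regret are
$$
G_t(x)=\max_{\mathcal X}f_t-f_t(x),\qquad R_T=\sum_{t=1}^TG_t(x_t).
$$

This model is due to Bogunovic, Scarlett and Cevher (2016). For smooth covariances they prove that $\mathbb ER_T$ is at least of order $T\varepsilon$. For long horizons and up to logarithms, their upper confidence bound policy has regret at most $T\varepsilon^{1/6}$ with the squared exponential covariance. With the Matérn covariance and $\nu>2$, they obtain a smaller exponent, which depends on $d$. The correct dependence on $\varepsilon$ is left open.

Bardou and Thiran (2025) study which temporal covariances force linear regret. Iwazaki and Takeno (2025) and Cai and Scarlett (2025) give minimax bounds in a different model, with deterministic functions under a variation budget. Slivkins and Upfal (2008) consider finitely many drifting arms. The exponent $1/3$ is known for strongly concave or quadratic objectives under variation budgets; see Besbes, Gur and Zeevi (2015) and Keskin and Zeevi (2017). For a Gaussian objective that does not drift, see Srinivas et al. (2010), Scarlett (2018), Wang, Tan and Scarlett (2022), Iwazaki (2025) and Takeno and Iwazaki (2026).

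We close the gap. Put
$$
H=\min(\nu,1),\qquad \gamma=\min(\nu,2),\qquad
\alpha=\frac{\gamma}{4\gamma-2H}=
\begin{cases}1/2,&\nu\le1,\\ \nu/(4\nu-2),&1<\nu<2,\\ 1/3,&\nu\ge2.\end{cases}
$$
For all $T\ge1/\varepsilon$, the smallest expected regret is $T\varepsilon^\alpha$, up to powers of $\log(1/\varepsilon)$. This covers the kernels in the original question, in every dimension, and extends to rough processes. The one exception is $d=1$ with $1<\nu<2$, where our two bounds do not match. We know of no earlier matching bounds for any of these covariances.

The method comes from Golovkine, Klutchnikoff and Patilea (2021), who estimate mean and covariance functions of functional data. They describe regularity by the mean squared increments of the process, and tune the smoothing to the final target instead of to the individual curve. They estimate the regularity by comparing increments at two scales, and observe that logarithmic accuracy suffices for a plug-in rule. Here the targets are the differences $f_t(x)-f_t(y)$, and the smoothing is in time.

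Some other ingredients have precedents. Paired measurements go back to Kiefer and Wolfowitz (1952), and hierarchical refinement is used by Bubeck et al. (2011). Istas and Lang (1997) estimate regularity from higher-order increments, and Gur, Momeni and Wager (2022) plug an estimated smoothness into a bandit policy. Grill, Valko and Munos (2018) count the near-optimal points of a Brownian path. The use of Gaussian shifts to relate near-maxima to the location of the maximum follows Molchan (1999).

Section 2 explains the exponent. Section 3 introduces the regularity estimator and bounds the number of competing maxima. The policy and the two regret bounds are in Section 4, and Section 5 concludes. All proofs are in the Appendix.

## 2 From tracking values to tracking increments

This section is heuristic and is not used in the proofs.

An average of $\tau$ recent measurements at $x$ estimates $f_t(x)$ with mean squared error of order $\tau^{-1}+\varepsilon\tau$. The best window gives an error $\varepsilon^{1/4}$. However, the level of the curve is irrelevant for maximization. Suppose instead that two points $x,y$ at distance $r$ are measured alternately. The drift of their difference is governed by $\mathbb E\{f(x)-f(y)\}^2\approx r^{2H}$. An average of $\tau$ differences thus has mean squared error of order
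$$
\tau^{-1}+\varepsilon\tau r^{2H}.
$$
Comparisons of close points can be remembered for longer, and the best error is $\varepsilon^{1/4}r^{H/2}$.

At distance $r$ from an interior maximum, the curve has fallen by about $r^\gamma$. The maximum can therefore be followed down to the scale where $\varepsilon^{1/4}r^{H/2}=r^\gamma$. At that scale the loss is $\varepsilon^\alpha$.

Two things are needed to turn this into a policy. The exponents must be estimated. Moreover, near-ties between distant points are harder to resolve, so they must be shown to be rare.

## 3 Local regularity and its estimation

Hereafter $\ell=\log(1/\varepsilon)$, $|\cdot|$ is the maximum norm on $\mathbb R^d$, and $\mathbf e_i$ are the coordinate vectors. The constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, depend only on $d$, $K$ and $\sigma$. All statements are for $\varepsilon$ smaller than such a constant. A quantity is *negligible* if it is $O(\varepsilon^p)$ for every $p$, and an event is negligible if its probability is.

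### 3.1 Increments in quadratic mean

The mean squared first and second differences of $f$ with step $\rho$ have orders $\rho^{2H}$ and $\rho^{2\gamma}$, apart from a logarithm at $\nu=1$ and $\nu=2$, respectively. Since $H=\min(\gamma,1)$, only $\gamma$ has to be estimated. We use the following consequence for the paths.

**Definition 1.** A continuous function $u$ on $\mathcal X$ is *regular* if, for all $x,z$,
$$
|u(x)|\le\ell,\qquad |u(z)-u(x)|\le\ell^2|z-x|^H+\varepsilon,
$$
and, when $\nu>1$, if $u$ is also continuously differentiable with
$$
\|\nabla u(z)-\nabla u(x)\|_1\le\ell^2|z-x|^{\gamma-1}+\varepsilon .
$$

**Lemma 1.** *Let $N=\lceil1/\varepsilon\rceil$. Outside a negligible event, all the functions $f_t$ and $(f_t-f_s)/\sqrt{\varepsilon|t-s|}$, with $s\ne t$ in $\{1,\dots,N\}$, are regular.*

### 3.2 The estimator and its concentration

Let $\Delta=\varepsilon^{1/20}$. In a pilot stage, measure each point $i\Delta\mathbf e_1$, $0\le i\le1/\Delta$, exactly $\lceil\varepsilon^{-1/4}\rceil$ times, and let $\bar Y_i$ be the average. With $n=\lfloor1/\Delta\rfloor-4$, define
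$$
\widehat\theta_m=\frac1n\sum_{i=1}^n(\bar Y_i-2\bar Y_{i+m}+\bar Y_{i+2m})^2,\qquad m=1,2.
$$
If $\widehat\theta_1\le\ell^6\Delta^4$, set $\widehat\gamma=2$. Otherwise, let $\widehat\gamma$ be a point of $\{2,2-1/\ell,2-2/\ell,\dots\}\cap(0,2]$ nearest to
$$
\frac{\log\widehat\theta_2-\log\widehat\theta_1}{2\log2}.
$$
Finally, set $\widehat H=\min(\widehat\gamma,1)$.

**Theorem 1.** *The event $\{|\widehat\gamma-\gamma|>1/\ell\}$ is negligible.*

Our policy only uses lengths larger than a fixed power of $\varepsilon$. An error $1/\ell$ in the exponent changes their powers by bounded factors.

### 3.3 From the regularity of the process to the number of competing maxima

For $h=2^{-j}$, let $\mathcal G(h)=h\mathbb Z^d\cap\mathcal X$.

**Definition 2.** Let $h\le r\le1$ be powers of two. A point $x\in\mathcal G(h)$ is *$(h,r)$-plausible* for $f$ if
$$
f(z)-f(x)\le\ell^4h^\gamma+\ell^{-2}h^\gamma\left(|z-x|/r\right)^H\quad\text{for all }z\in\mathcal X .
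$$

The second term allows for drift: a point that becomes nearly optimal during a suitable time window is plausible at the start of that window.

**Lemma 2.** *Assume $h^\gamma\ge\varepsilon$. The expected number of $(h,r)$-plausible points is at most $\ell^C$. The expected number of pairs of such points with $r/4\le|x-y|\le2r$ is at most $\ell^C(h/r)^H$.*

## 4 Adaptive optimal tracking

### 4.1 The policy and its regret

The policy restarts every $N$ periods. Each such epoch begins with the pilot stage. The remaining periods are grouped into *rounds* of two, and a leftover period is played arbitrarily.

Let $J$ be the smallest integer with $2^{-J(4\widehat\gamma-2\widehat H)}\le\varepsilon$. For the levels $0\le j\le J$, put
$$
h_j=2^{-j},\qquad n_j=\lceil h_j^{-2\widehat\gamma}\rceil,\qquad
\tau_j(r)=\left\lceil\frac{h_j^{2\widehat\gamma}}{\ell^{10}\,\varepsilon\,r^{2\widehat H}}\right\rceil .
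$$
A pair of distinct points $x,y\in\mathcal G(h_j)$ has *type* $(j,r)$ if $r$ is the power of two with $r/2<|x-y|\le r$. For this type, the rounds are cut into consecutive *blocks* of $\tau_j(r)$ rounds.

A *duel* of the pair uses one round. It measures the two points in a fixed order and records the difference. Let $n_j(x,y)$ be the number of level-$j$ duels of the pair held so far in the current block. Let $D_j(x,y)$ be the average, over these duels, of the measurement at $x$ minus the measurement at $y$. It is zero if there has been no duel. Finally, let
$$
w(n)=\ell^3/\sqrt{\max(n,1)}.
$$

In each round, start from $A_0=\mathcal G(1)$ and proceed as follows for $j=0,\dots,J$.

1. Let $S_j$ be the set of $x\in A_j$ such that $D_j(y,x)\le2w(n_j(x,y))$ for all $y\in A_j\setminus\{x\}$.
2. If some pair in $S_j$ has $n_j(x,y)<n_j$, hold a level-$j$ duel of a pair in $S_j$ with the smallest count, and end the round.
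3. Otherwise level $j$ is *passed*. Let $A_{j+1}$ be the set of points of $\mathcal G(h_j/2)$ within distance $h_j$ of $S_j$.

If level $J$ is passed, measure a point of $S_J$ twice. If some $S_j$ is empty, play the round arbitrarily. The policy depends only on $d$ and $\varepsilon$.

**Theorem 2.** *For every $d\ge1$, $\nu\in(0,\infty]$ and $T\ge1/\varepsilon$, this policy satisfies*
$$
\mathbb ER_T\le\ell^C\,T\varepsilon^\alpha .
$$

### 4.2 Optimality

Let $\mathcal F_t$ be generated by $Y_1,\dots,Y_{t-1}$ and the randomization of the policy. Let $(\mathbb H,\|\cdot\|)$ be the reproducing kernel Hilbert space of $K$ on $\mathcal X$. Sums over past times include only $s\ge1$. The lower bound rests on an inequality of Cramér–Rao type.

**Lemma 3.** *For any policy, $f_t$ is Gaussian given $\mathcal F_t$. Let $\lambda$ be the evaluation at a point or, if $\nu>1$, a first partial derivative at a point. For every $g\in\mathbb H$ and integer $1\le\tau\le1/\varepsilon$,*
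$$
\lambda(g)^2\lesssim\operatorname{Var}\{\lambda(f_t)\mid\mathcal F_t\}\left\{\frac{\|g\|^2}{\varepsilon\tau}+\sum_{t-\tau\le s<t}g(x_s)^2\right\}.
$$
*Both $\lambda$ and $g$ may be $\mathcal F_t$-measurable.*

**Theorem 3.** *Let $T\ge1/\varepsilon$. If $d\ge2$ or $\nu\notin(1,2)$, every policy, even one that knows $K$ and $\sigma$, satisfies*
$$
\mathbb ER_T\ge\ell^{-C}\,T\varepsilon^\alpha .
$$
*If $d=1$ and $1<\nu<2$, the same holds with $\nu/(3\nu-1)$ in place of $\alpha$. In all cases, $\mathbb ER_T\ge cT\sqrt\varepsilon$.*

Lemma 3 with $g=K(\cdot,x)$ and $\tau\asymp\varepsilon^{-1/2}$ shows that the posterior standard deviation of $f_t(x)$ is always at least $c\varepsilon^{1/4}$. Hence an analysis that bounds the loss by this standard deviation, as is usual for upper confidence bound policies, cannot reach the optimal exponent.

## 5 Discussion and conclusions

The three regimes have different causes. For $\nu\le1$, the loss is already forced by the uncertainty on one drifting coordinate of the process. For $1<\nu<2$ and $d\ge2$, the maximum keeps moving to places where the fine structure of the curve has not been measured. For $\nu\ge2$, the slope at the current point can only be learned by playing away from the maximum. In contrast with the earlier upper bounds, the optimal exponent does not deteriorate as $d\ge2$ grows, and it is better for rough curves than for smooth ones.

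Some questions remain. For $d=1$ and $1<\nu<2$, we only place the exponent between $\nu/(4\nu-2)$ and $\nu/(3\nu-1)$. On a line the maximum returns often to the same places, so old measurements may be more useful. We have not determined the logarithmic factors. As in the original formulation, $\varepsilon$ is taken as known. The policy is designed for the proof, and we make no claim about its numerical performance.

## Appendix: Technical details and proofs

We use the following standard facts; see Lifshits (1995). For $g\in\mathbb H$, the law of $f+g$ has density $\exp(Z-\|g\|^2/2)$ with respect to that of $f$, where $Z\sim N(0,\|g\|^2)$. A continuous linear functional of the path satisfies $\lambda(g)^2\le\|g\|^2\operatorname{Var}\lambda(f)$. The support of the law of $f$ is the uniform closure of $\mathbb H$.

Splitting according to whether $Z\le1$ gives, for every measurable set $B$,
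$$
\|g\|\lesssim1/\ell\quad\Longrightarrow\quad\mathbb P(f+g\in B)\le e\,\mathbb P(f\in B)+e^{-c\ell^2}.\tag{A.1}
$$

For $\nu<\infty$ and a smooth compactly supported $g$, we have $\|g\|^2\lesssim\int|\widehat g(\omega)|^2(1+|\omega|)^{2\nu+d}d\omega$. By a change of variables, for each fixed smooth compactly supported $\phi$,
$$
\|\phi((\cdot-x)/\rho)\|\le C_\phi\,\rho^{-\nu},\qquad0<\rho\le1.\tag{A.2}
$$
We fix such a function with $0\le\phi\le1$, $\phi(z)=1$ for $|z|\le1/2$ and $\phi(z)=0$ for $|z|\ge1$. We write $\phi_{x,\rho}=\phi((\cdot-x)/\rho)$.

Finally, *every polynomial is a limit in $C^2(\mathcal X)$ of elements of $\mathbb H$*. For $\nu<\infty$, the polynomials belong to $\mathbb H$. For $\nu=\infty$, differentiating $K(\cdot,y)$ at $y=0$ shows that $\mathbb H$ contains $P(x)\exp(-a\|x\|_2^2)$ for every polynomial $P$. It then suffices to expand $\exp(a\|x\|_2^2)$ in a power series. In particular, the support of $f$ is all of $C(\mathcal X)$.

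### Proof of Lemma 1

Let $\rho=|x-z|$. Integrating $\min(1,\rho^2|\omega|^2)$ against the spectral density gives
$$
\mathbb E\{f(x)-f(z)\}^2\lesssim\rho^{2H}\log(e/\rho).
$$
For $\nu>1$, the same bound holds for each partial derivative, with $\gamma-1$ in place of $H$. By Dudley's entropy bound, $f$ has modulus of continuity $O(\rho^H\log(e/\rho))$ almost surely. Likewise, $\nabla f$ has modulus $O(\rho^{\gamma-1}\log(e/\rho))$.

The constants in these moduli, and $\sup|f|$, are almost surely finite seminorms of $f$. By Fernique's theorem they have Gaussian tails, so they are at most $\ell^{2/3}$ outside a negligible event. Treating separately $\rho\ge\varepsilon^C$ and $\rho<\varepsilon^C$, with $C$ large, we see that $bf$ is then regular for all $|b|\le2$. Each of the $O(N^2)$ functions in the lemma has the law of such a multiple, because $2\{1-(1-\varepsilon)^{|t-s|/2}\}\le2\varepsilon|t-s|$. ∎

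### Proof of Theorem 1

The pilot stage lasts $O(\varepsilon^{-3/10})$ periods. By Lemma 1 and a Gaussian tail bound, outside a negligible event,
$$
\max_i|\bar Y_i-f_1(i\Delta\mathbf e_1)|\lesssim\ell\varepsilon^{1/8}=\ell\varepsilon^{1/40}\Delta^2.\tag{A.3}
$$
If $\nu\ge2$, regularity gives $\widehat\theta_1\lesssim\ell^4\Delta^4$, and so $\widehat\gamma=2$.

Let $\nu<2$. On the first axis, $f_1$ has spectral density proportional to $(a^2+v^2)^{-\nu-1/2}$. Let $V_i$ be its second difference at $i\Delta$ with step $\rho=m\Delta$. Then
$$
\mathbb EV_i^2=C\rho^{2\nu}\int\sin^4(v/2)\,(a^2\rho^2+v^2)^{-\nu-1/2}dv=L^2\rho^{2\nu}\{1+O(\rho^{2-\nu})\},
$$
for a constant $L>0$. Here we used $0\le1-(1+a^2\rho^2/v^2)^{-\nu-1/2}\lesssim(\rho/|v|)^{2-\nu}$.

For a Euclidean unit vector $b\in\mathbb R^n$, let $B(v)=\sum_kb_ke^{\mathrm ikv}$. Then
$$
\operatorname{Var}\Big(\sum_kb_kV_k\Big)\lesssim\Delta^{2\nu}\int|B(v)|^2\frac{\min(1,v^4)}{|v|^{2\nu+1}}dv\lesssim\Delta^{2\nu}(n^{\nu-1}+n^{1/2}).
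$$
The last step uses $|B|^2\le n$ for $|v|\le n^{-1/2}$, and periodicity and Parseval's identity elsewhere. Thus $(n^{-1}\sum V_i^2)^{1/2}$ is a function of a standard Gaussian vector with Lipschitz constant $O(\Delta^\nu n^{-c})$. Gaussian concentration and (A.3) give
$$
\widehat\theta_m^{1/2}=L(m\Delta)^\nu\{1+O(\varepsilon^c)\},\qquad m=1,2,
$$
outside a negligible event. Hence $\widehat\theta_1>\ell^6\Delta^4$, and the log-ratio equals $\nu+O(\varepsilon^c)$. Rounding adds at most $1/(2\ell)$. ∎

### Proof of Lemma 2

The grid has at most $\varepsilon^{-C}$ points, so negligible terms may be summed over points and pairs.

*The case $\nu<2$.* Put $\delta=\ell^4h^\nu$, $\kappa=\ell^{-2}h^\nu$ and $b=(\ell\delta)^{1/\nu}=\ell^{5/\nu}h$. If $b>1$, then $1/h\le\ell^C$ and both claims are trivial. Otherwise define
$$
\psi_x=3\delta\,\phi_{x,b}+2\kappa\sum_{i\ge0:\,2^ir\le1}2^{iH}\phi_{x,2^ir}.
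$$
The sum has $O(\ell)$ terms and $H\le\nu$, so (A.2) gives $\|\psi_x\|\lesssim1/\ell$. For $|z-x|\ge b$,
$$
\psi_x(x)-\psi_x(z)\ge3\delta+\kappa(|z-x|/r)^H\mathbf 1\{|z-x|\ge r\}>\delta+\kappa(|z-x|/r)^H .
$$
Hence, if $x$ is plausible, all maximizers of $f+\psi_x$ lie within $b$ of $x$. By (A.1), the probability of this event is at most $e$ times the probability that all maximizers of $f$ lie within $b$ of $x$, plus a negligible term. Summing over $x$ gives $O((b/h)^d)$, which proves the first claim.

Let $C_0=\max(64,20^{1/\nu})$. If $r<C_0b$, then $r/h\le\ell^C$, and the second claim follows from the first. Assume $r\ge C_0b$, and tile $\mathcal X$ by closed cubes of side $r/64$. To each $y$ assign a tile $U$ containing it, with center $z_U$, and let $\chi=\phi_{z_U,r/16}$. For $r/4\le|x-y|\le2r$, the function $\chi$ equals one on $U$ and on the support of $\phi_{y,b}$, and vanishes within distance $b$ of $x$.

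For $k\in\{20,40,\dots\}$ with $k\le(r/b)^\nu$, set
$$
F=f+\psi_x+4\delta\,\phi_{y,b}-k\delta\chi .
$$
Again $\|F-f\|\lesssim1/\ell$. Suppose that $x$ and $y$ are plausible. Then $|f(x)-f(y)|\le2\delta$. For $z\in U$ we have $f(z)-f(y)\le2\delta$ and $3\delta\le\psi_x(x)-\psi_x(z)\le4\delta$. We deduce three properties of $F$.

(a) *All maximizers of $F$ lie within $b$ of $x$.* Indeed, $4\delta\phi_{y,b}-k\delta\chi$ is nonpositive and vanishes within $b$ of $x$. This also gives $0\le\max F-F(x)\le2\delta$.

(b) *All maximizers of $F$ over $U$ lie within $b$ of $y$.* Indeed, $F(z)-F(y)\le3\delta-4\delta\{1-\phi_{y,b}(z)\}$ on $U$. This also gives $0\le\max_UF-F(y)\le3\delta$.

(c) *$|\max F-\max_UF-k\delta|\le6\delta$.* This follows from the previous bounds and $F(x)-F(y)-k\delta\in[-3\delta,2\delta]$.

A given function has the three italicized properties for at most $O((b/h)^{2d})$ triples $(x,y,k)$. Property (a) leaves $O((b/h)^d)$ choices for $x$, and there are then $O(1)$ choices for $U$. Property (b) leaves $O((b/h)^d)$ choices for $y$, and (c) determines $k$. Applying (A.1) and summing over the triples,
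$$
(r/b)^\nu\sum_{x,y}\mathbb P(x\text{ and }y\text{ are plausible})\lesssim(b/h)^{2d}.
$$
The expected number of pairs is thus at most $\ell^C(h/r)^\nu\le\ell^C(h/r)^H$.

*The case $\nu\ge2$.* We may restrict to the event that $f$ is regular. Let $I(x)$ be the set of indices of the coordinates of $x$ that lie in $(0,1)$. If $x$ is plausible and $i\in I(x)$, the choices $z=x\pm h\mathbf e_i$ give $|\partial_if(x)|\lesssim\ell^4h$. The gradient has a fixed nondegenerate Gaussian law, and $O(h^{-\#I})$ grid points have $I(x)=I$. This proves the first claim.

For a pair, write $I=I(x)$, $I'=I(y)$, $\rho=|y-x|$ and $v=(y-x)/\rho$. Choose $i_0$ with $|v_{i_0}|=1$. Consider the vector $\lambda(u)$ with the following components:

- $\{u(y)-u(x)\}/\rho$;
- for $i\in(I\cup I')\setminus\{i_0\}$, the derivative $\partial_iu(x)$ if $i\in I$, and $\partial_iu(y)$ otherwise;
- for $i\in I\cap I'$, the quotient $\{\partial_iu(y)-\partial_iu(x)\}/\rho$.

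If both points are plausible, the three groups of components of $\lambda(f)$ are $O(\ell^4h^2/r)$, $O(\ell^4h)$ and $O(\ell^4h/r)$, respectively.

We check that $\lambda(f)$ has a uniformly bounded density. The maps $\lambda$ are uniformly bounded on $C^2(\mathcal X)$. Any Euclidean unit vector $q$ equals $\lambda(u)$ for some $u(z)=p^\top z+z^\top Mz/2$ with bounded coefficients. To see this, first choose a symmetric $M$ to fit the third group, whose components are $(Mv)_i$. Then choose the $p_i$, $i\ne i_0$, to fit the second group, and $p_{i_0}$ to fit the first. Replacing the monomials by fixed, sufficiently close elements of $\mathbb H$ gives $g$ with $\|g\|\lesssim1$ and $q^\top\lambda(g)\ge1/2$. Hence $\operatorname{Var}\{q^\top\lambda(f)\}\ge c$ for every $q$, as required.

The probability for one pair is therefore at most
$$
\ell^C\,(h/r)\,h^{\#(I\cup I')}(h/r)^{\#(I\cap I')}.
$$
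There are $O(h^{-\#(I\cup I')}(r/h)^{\#(I\cap I')})$ pairs with given $I$ and $I'$. The sum is at most $\ell^Ch/r$, and here $H=1$. ∎

### Proof of Theorem 2

By stationarity, it suffices to bound the expected regret of the first epoch by $\ell^CN\varepsilon^\alpha$. The pilot stage and the leftover period cost $O(\varepsilon^{-3/10})$, which is smaller. By the Cauchy–Schwarz inequality, negligible events contribute a negligible amount.

By Theorem 1, we need only consider at most three values of $\widehat\gamma$, each within $1/\ell$ of $\gamma$. Regret is nonnegative, so it suffices to run the rounds with each of these values fixed and add the bounds. With such a value,
$$
n_j\asymp h_j^{-2\gamma},\qquad h_j^{2\widehat\gamma}r^{-2\widehat H}\asymp h_j^{2\gamma}r^{-2H},\qquad h_J^{4\gamma-2H}\asymp\varepsilon .
$$
In particular, $J\lesssim\ell$ and $h_j^\gamma\gtrsim\varepsilon^\alpha\ge\sqrt\varepsilon$.

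*Step 1: accuracy of the comparisons.* Each duel is chosen before its errors are drawn. For a given level, pair and block, the errors of the successive duels are therefore the initial terms of an independent $N(0,2\sigma^2)$ sequence. By a union bound, outside a negligible event the average of the first $n$ of them is at most $\ell/\sqrt n$ in absolute value, for all levels, pairs, blocks and $n\le N$. We work on this event and on that of Lemma 1.

Let $s\le t$ be the starting times of two rounds in one block of type $(j,r)$, and write $h=h_j$. Since $t-s\le2(\tau_j(r)-1)$ and $\varepsilon(t-s)\le1$, we have for all $x,z$
$$
|(f_t-f_s)(z)-(f_t-f_s)(x)|\le C\ell^{-3}h^\gamma(|z-x|/r)^H+\varepsilon.\tag{A.4}
$$
Within a round, the curve moves by at most $\ell\sqrt\varepsilon$. The counts never exceed $n_j$, so $w(n_j(x,y))\gtrsim\ell^3h^\gamma$. Consequently, in the round starting at $t$,
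$$
|D_j(x,y)-\{f_t(x)-f_t(y)\}|\le w(n_j(x,y)).\tag{A.5}
$$
When the count is zero, this follows from $|f_t|\le\ell$.

*Step 2: the cost of a round.* Let $x^*$ maximize $f_t$, and let $x^{(j)}$ be obtained by rounding each coordinate of $x^*$ to the nearest multiple of $h_j$. If $\nu>1$, then $\nabla f_t(x^*)^\top(x^{(j)}-x^*)=0$, because coordinates equal to $0$ or $1$ are unchanged and the other partial derivatives vanish. For every $\nu$, regularity thus gives $G_t(x^{(j)})\le2\ell^2h_j^\gamma$.

By (A.5), $x^{(j)}\in A_j$ implies $x^{(j)}\in S_j$. Since $|x^{(j+1)}-x^{(j)}|\le h_j$, induction shows that $x^{(j)}\in S_j$ at every level reached. Any other $x\in S_j$ then satisfies
$$
G_t(x)\le4w(n_j(x,x^{(j)})).
$$
A duel uses a pair with the smallest count $n$, so it costs at most $9w(n)$. If level $j$ is passed, all points of $S_j$ have gap $O(\ell^3h_j^\gamma)$. In particular, the rounds that pass level $J$ cost $O(\ell^3N\varepsilon^\alpha)$ in total.

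*Step 3: the cost of the duels.* Fix a type $(j,r)$, and let $h=h_j$ and $m=\min(\tau_j(r),N)$. There are $O(N/m)$ blocks. In one block, the duels of one pair cost at most $9\sum_{n<m}w(n)\lesssim\ell^3\sqrt m$.

Suppose that $j\ge1$ and that $x,y$ duel at time $t$, in a block starting at the deterministic time $s$. Then $x$ and $y$ lie within $2h$ of points $x',y'\in S_{j-1}\subset\mathcal G(h)$, whose gaps at time $t$ are $O(\ell^3h^\gamma)$. By (A.4), both $x'$ and $y'$ are $(h,r)$-plausible for $f_s$.

If $r\ge16h$, then $r/4\le|x'-y'|\le2r$, and we use the second part of Lemma 2. If $r<16h$, we use the first part. In both cases, the expected number of pairs that duel in the block is at most $\ell^C(h/r)^H$. This bound is trivial for $j=0$.

The expected cost of the type is therefore at most
$$
\ell^CNm^{-1/2}(h/r)^H\le\ell^{C'}\big(\sqrt N+N\sqrt\varepsilon\,h^{H-\gamma}\big)\lesssim\ell^{C'}N\sqrt\varepsilon\,h_J^{H-\gamma}\asymp\ell^{C'}N\varepsilon^\alpha .
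$$
There are $O(\ell^2)$ types, and the result follows. ∎

### Proof of Lemma 3

Extend $(f_t)$ to a stationary sequence indexed by $\mathbb Z$, with no observation before time one. The policy does not enter the likelihood. The conditional law given $\mathcal F_t$ is thus the Gaussian law computed as if $x_1,\dots,x_{t-1}$ were fixed. For this fixed design, the conditional variance is the variance of a residual $\lambda(f_t)-\sum_{s<t}c_sY_s$.

Let $a_s=(s-t+\tau)_+/\tau$ for $s\le t$. Add $\varepsilon^{-1/2}(a_s-\sqrt{1-\varepsilon}\,a_{s-1})g$ to $\zeta_s$ for $s\le t$, and subtract $a_sg(x_s)$ from $e_s$ for $s<t$. This adds $a_sg$ to $f_s$ and leaves the observations unchanged. It therefore adds $\lambda(g)$ to the residual.

Only $\tau$ innovations are shifted, and $0\le a_s-\sqrt{1-\varepsilon}\,a_{s-1}\le1/\tau+\varepsilon\le2/\tau$. The squared Cameron–Martin norm of the whole shift is thus at most
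$$
\frac{4\|g\|^2}{\varepsilon\tau}+\sigma^{-2}\sum_{t-\tau\le s<t}g(x_s)^2 .
$$
The Cauchy–Schwarz inequality gives the result, simultaneously for all $\lambda$ and $g$. ∎

### Proof of Theorem 3

*Step 1: the bound $cT\sqrt\varepsilon$.* Choose a nonconstant $g\in\mathbb H$ with $\|g\|=1$, and let $M=\sup|g|$. Write $f_t=f_t^\perp+\xi_tg$, where $(\xi_t)$ is a scalar autoregression with unit variance, independent of $(f_t^\perp)$.

Consider an observer who knows all the $f_s^\perp$ and sees $Y_s'=M\xi_s+e_s$. This observer can simulate any policy, by forming $f_s^\perp(x_s)+g(x_s)Y_s'/M$ and adding independent Gaussian noise of variance $\sigma^2\{1-g(x_s)^2/M^2\}$. Let $\widehat\xi_t=\mathbb E(\xi_t\mid Y'_1,\dots,Y'_{t-1})$. This variable is $N(0,1-v_t)$ and independent of $f_t^\perp$, where
$$
v_1=1,\qquad v_{t+1}=\frac{(1-\varepsilon)v_t}{1+M^2v_t/\sigma^2}+\varepsilon .
$$
The right side is increasing in $v_t$, and is at least $v_t$ when $v_t=c\sqrt\varepsilon$ with $c$ small. Hence $v_t\ge c\sqrt\varepsilon$ for all $t$.

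The function $\Phi(b)=\mathbb E\max(f_t^\perp+b\xi_tg)$ is convex, and $\mathbb Ef_t(x_t)\le\Phi(\sqrt{1-v_t})$. Therefore
$$
\mathbb EG_t(x_t)\ge\Phi(1)-\Phi(\sqrt{1-v_t})\ge\tfrac12v_t\{\Phi(1)-\Phi(0)\}.
$$
The convex map $b\mapsto\max(f_t^\perp+bg)$ has different slopes at $\pm\infty$. Jensen's inequality is thus strict, and $\Phi(1)-\Phi(0)$ is a positive constant. This proves the last claim, and the theorem for $\nu\le1$.

*Step 2: reduction to the uncertainty on the slope.* Let $\nu>1$. Put $h=\varepsilon^{1/(4\gamma-2)}$, except when $d=1$ and $\nu<2$, where we put $h=\varepsilon^{1/(3\nu-1)}$. We must prove that $\mathbb ER_T\ge\ell^{-C}Th^\gamma$, and so we may assume $\mathbb ER_T\le Th^\gamma$.

Let $\tau=\lfloor1/\varepsilon\rfloor$ if $\nu<2$, and $\tau=\lfloor\varepsilon^{-2/3}\rfloor$ otherwise. With $q_t=\mathbb EG_t(x_t)$, at least half of the times $t\le T$ satisfy
$$
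q_t+\tau^{-1}\sum_{t-\tau\le s<t}q_s\le4h^\gamma.\tag{A.6}
$$
Fix such a time. Below, $o(1)$ refers to $\varepsilon\to0$ and is uniform in $t$ and in the policy.

Let $\mathcal X_0=[1/4,3/4]^d$. Since $f$ has full support, the probability $p$ that $G_t\ge1$ everywhere outside $\mathcal X_0$ is a positive constant. By Markov's inequality, the event
$$
B=\{f_t\text{ is regular},\ x_t\in\mathcal X_0,\ G_t(x_t)\le\ell h^\gamma\}
$$
has probability at least $p-o(1)$. On $B$, comparison with the points $x_t\pm\eta\mathbf e_i$ gives
$$
G_t(x_t)\ge\eta\{|\nabla f_t(x_t)|-\ell^2\eta^{\gamma-1}-\varepsilon\},\qquad0<\eta\le1/4.\tag{A.7}
$$
Let $V=\operatorname{Var}\{\partial_1f_t(x_t)\mid\mathcal F_t\}$. Steps 3 and 4 show that
$$
\mathbb P\big(B\cap\{V<\ell^{-8}h^{2\gamma-2}\}\big)=o(1).\tag{A.8}
$$
By conditional normality, $|\partial_1f_t(x_t)|<\sqrt V/\ell$ has probability at most $1/\ell$. Hence, with probability at least $p/2$, the event $B$ occurs and $|\nabla f_t(x_t)|\ge\ell^{-5}h^{\gamma-1}$. Taking $\eta=h\ell^{-8/(\gamma-1)}$ in (A.7) yields $q_t\ge\ell^{-C}h^\gamma$. Summing over the times satisfying (A.6) proves the theorem.

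*Step 3: proof of (A.8) for $1<\nu<2$.* Let $Q$ be the number of $s\in[t-\tau,t)$ with $|x_s-x_t|\le h$. Apply Lemma 3 to $g(z)=(z-x_t)_1\,\phi_{x_t,h}(z)$. Here $\partial_1g(x_t)=1$, $|g|\le h$, and $\|g\|\lesssim h^{1-\nu}$ by (A.2). We obtain
$$
V^{-1}\lesssim h^{2-2\nu}+h^2Q .
$$
On $B$, inequality (A.7) with $\eta=h$ and regularity show that every time counted by $Q$ satisfies $|\nabla f_t(x_s)|\le C\ell^2h^{\nu-1}$.

With $k=t-s$, we have
$$
f_t=(1-\varepsilon)^{k/2}f_s+\{1-(1-\varepsilon)^k\}^{1/2}f',\tag{A.9}
$$
where $f'$ is a copy of $f$ independent of $(f_s,x_s)$. Moreover, $1-(1-\varepsilon)^k\ge\varepsilon k/2$. Using the bounded density of the first $\min(d,2)$ coordinates of $\nabla f'(x_s)$,
$$
\mathbb E(Q\mathbf 1_B)\lesssim\sum_{k=1}^\tau\left(\frac{\ell^2h^{\nu-1}}{\sqrt{\varepsilon k}}\right)^{\min(d,2)}\lesssim
\begin{cases}\ell^5h^{2\nu-2}/\varepsilon,&d\ge2,\\ \ell^2h^{\nu-1}/\varepsilon,&d=1.\end{cases}
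$$
By the choice of $h$, both bounds are $O(\ell^5h^{-2\nu})$. Markov's inequality gives (A.8).

*Step 4: proof of (A.8) for $\nu\ge2$.* Now $h^2=\varepsilon^{1/3}$. We first prove a quadratic growth property, by a genericity argument familiar in convex optimization (Drusvyatskiy and Lewis, 2011).

For $u\in\mathbb H$, the function $F(b)=\max(f_t+bu)$ is convex and Lipschitz. It has a second-order expansion at almost every $b$. The laws of $f_t+bu$ and $f_t$ are equivalent, so by Fubini's theorem it has one at $b=0$ almost surely. Together with the Lipschitz property, this gives a finite $\Lambda>0$, depending only on $f_t$ and $u$, such that
$$
F(b)\le F(0)+bF'(0)+\Lambda b^2\quad\text{for all }b .
$$
Then $G_t(z)\ge b\{u(z)-F'(0)\}-\Lambda b^2$. Optimizing in $b$ gives $\{u(z)-F'(0)\}^2\le4\Lambda G_t(z)$, and so
$$
\{u(z)-u(z')\}^2\le8\Lambda\{G_t(z)+G_t(z')\},\qquad z,z'\in\mathcal X.\tag{A.10}
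$$
The law of $\Lambda$ does not depend on $\varepsilon$ or $t$.

Fix $u_0,u_1\in\mathbb H$ sufficiently close in $C^1(\mathcal X)$ to the functions $1$ and $z\mapsto z_1$. Set $g=u_0(x_t)u_1-u_1(x_t)u_0$. Then $\|g\|\lesssim1$, $\partial_1g(x_t)\ge1/2$, and
$$
|g(z)|\lesssim|u_0(z)-u_0(x_t)|+|u_1(z)-u_1(x_t)|.
$$
Let $\Lambda$ be the larger of the constants in (A.10) for $u_0$ and $u_1$. Lemma 3 gives
$$
V^{-1}\lesssim(\varepsilon\tau)^{-1}+\Lambda\sum_{t-\tau\le s<t}\{G_t(x_s)+G_t(x_t)\}.
$$
By (A.9), $\mathbb Ef_t(x_s)=(1-\varepsilon)^{(t-s)/2}\,\mathbb Ef_s(x_s)$, and hence $\mathbb EG_t(x_s)\le q_s+C\varepsilon\tau$. By (A.6), the last sum has expectation $O(\tau h^2+\varepsilon\tau^2)=O(h^{-2})$. Also $(\varepsilon\tau)^{-1}\lesssim h^{-2}$. Therefore $V^{-1}\le\ell h^{-2}$ with probability $1-o(1)$, which implies (A.8). ∎
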